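\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mO}{\mathsf{O}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf{e}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Xb}{X^{\mathrm{br}}}
\newcommand{\Xe}{X^{\mathrm{exc}}}
\newcommand{\convdis}{\xrightarrow{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp conditions for scaling limits of Boltzmann outerplanar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which face weights make large Boltzmann outerplanar maps converge to the $\alpha$-stable looptree, and which make them converge to the Brownian tree. The limits hold in the Gromov--Hausdorff--Prokhorov sense, with explicit scaling factors. This turns the looptree theorem of Stef\'ansson and Stufler into an equivalence and settles the Brownian cases that they left open. Both results rest on a description of all scaling limits of uniform outerplanar maps with prescribed face degrees.
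\end{abstract}

\maketitle

\section{Introduction}

A planar map is outerplanar if its outer face touches every vertex. Such a map consists of dissected polygons, its blocks, joined at cutvertices along a tree. To obtain the Boltzmann outerplanar map, one gives each inner face a weight that depends on its degree, and draws a map with $n$ vertices proportionally to the product of these weights.

Caraceni \cite{Car} proved that uniform outerplanar maps converge to Aldous' Brownian tree, and Stufler \cite{Stu17,Stu20} extended this to weights with an exponential moment condition. Stef\'ansson and Stufler \cite{SS} found two further phases. Their main theorem gives Gromov--Hausdorff convergence to the $\alpha$-stable looptree of Curien and Kortchemski \cite{CK}, provided that the weights are critical and that faces of degree $k+2$ have weight $L_kk^{-\alpha-1}r^{-k}$ with $L$ slowly varying. Subcritical weights of this form lead to a circle. They predicted the Brownian tree for critical weights with finite variance, asked about the rest of the Gaussian domain of attraction, and predicted a circle for factorial weights.

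S\'enizergues, Stef\'ansson and Stufler \cite{SSS} later proved a Gromov--Hausdorff--Prokhorov invariance principle for decorated stable trees and applied it to outerplanar maps. It takes a scaling limit of the individual blocks as input. Stufler's recent phase diagram for block-weighted planar maps \cite{Stu26} also assumes regular variation of individual probabilities in its stable phases. More is known for discrete looptrees, which have no chords. Kortchemski and Richier \cite{KR} treated the Gaussian domain of attraction, Marzouk \cite{Mar} treated prescribed cycle lengths, and Kortchemski and Marzouk \cite{KM} introduced L\'evy looptrees. For dissections, Curien, Haas and Kortchemski \cite{CHK} obtained the Brownian tree under exponential moments.

Our main result is a necessary and sufficient condition for convergence of Boltzmann outerplanar maps to the $\alpha$-stable looptree: the weights must be critical and their \emph{tail sums} must vary regularly. Nothing is asked of the individual weights, and the convergence includes the uniform measure. We prove the analogous equivalence for the Brownian tree, and we settle the three problems from \cite{SS} listed above. We also identify every limit that can arise from arbitrary face weights, even if these depend on $n$. To our knowledge, no necessary condition on the weights was known for either the looptree or the Brownian limit.

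The strategy is as follows. The proof in \cite{SS} uses one tree for the blocks and another inside each block, and needs condensation in the second. We merge them into a single tree whose \L ukasiewicz path controls distances in the map, so that blocks of a given size never have to be studied. We then condition on the face degrees. As in \cite{Mar}, large faces along an ancestral line contribute arcs of circles and small ones obey a law of large numbers. The effect of chords is computed with a three-state Markov chain, an idea from \cite{CHK,Car}. For necessity we read the large faces off the limit space, and then prove a converse to Duquesne's limit theorem \cite{Duq} for conditioned \L ukasiewicz paths.

\section{Notation}

For a map $O$ and $c>0$, we write $cO$ for its vertex set with $c$ times the graph distance and the uniform probability measure. We abbreviate Gromov--Hausdorff(--Prokhorov) by GH(P). Paths converge in the Skorokhod topology. Throughout, $N=n-1$.

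\subsection{Face-weighted outerplanar maps}

As in \cite{SS}, outerplanar maps are simple and rooted at an oriented edge with the outer face on its right. Fix weights $\iota_k\ge0$, $k\ge3$, not all zero. Let $\mO_n^\omega$ be drawn among the outerplanar maps with $n$ vertices with probability proportional to the product of $\iota_{\deg f}$ over the inner faces $f$. Set
\[
s(z)=\sum_{k\ge1}\iota_{k+2}z^k,\qquad \phi(z)=\frac1{(1-z)(1-s(z))},\qquad
\psi(z)=\frac{z\phi'(z)}{\phi(z)}=\frac z{1-z}+\frac{zs'(z)}{1-s(z)}.
\]
Let $r$ and $\rho_\phi$ be the radii of convergence of $s$ and $\phi$. Put $\nu=\psi(\rho_\phi-)$, with $\nu=0$ if $\rho_\phi=0$. Let $\tau$ solve $\psi(\tau)=1$ if $\nu\ge1$, and let $\tau=\rho_\phi$ otherwise. Then $\tau=r$ if $\nu\le1$, and $\tau<r$ if $\nu>1$. By \cite[Lem.~3.1, 3.4]{SS}, the parameter $\nu_{\mathcal O}$ used there is below, at or above $1$ precisely when $\nu$ is.

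Let $\xi$ have generating function $G(z)=\phi(\tau z)/\phi(\tau)$, so that $\E\xi=\min(\nu,1)$. Let $\cT_n$ be the simply generated tree with $n$ nodes and branching weights $[z^k]\phi(z)$, and let $A_n$ be the total weight of such trees. We use the following facts from \cite[Sec.~7]{Jan}. The empirical outdegree distribution of $\cT_n$ converges in probability to the law of $\xi$. The series $\sum A_nz^n$ has radius of convergence $\tau/\phi(\tau)$. If $\nu>0$, then $\cT_n$ is a $\xi$-Galton--Watson tree conditioned on its size $\zeta$ being $n$, and $\P(\zeta=n)=A_n\tau^{n-1}\phi(\tau)^{-n}$.

The \emph{profile} of an outerplanar map with $n\ge2$ vertices is $\bk=(n;k_1\ge\dots\ge k_F)$, where the $k_i+2$ are the degrees of its inner faces. We put $k_i=0$ for $i>F$. The map has $b=N-\sum k_i$ blocks. With $F_\odd$ the number of odd $k_i$, define
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_ik_i(k_i+1)+\frac{2b^2}N,\qquad \kappa=N+b-\frac{NF_\odd}{N+2F_\odd}.
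\end{equation}
Then $\frac32N\le 2(N-b)+2b^2/N\le\sigma^2\le2N^2$ and $0\le\kappa\le2N$.

\subsection{Looptrees}

We use the coding of \cite{CK}, in the general form due to Marzouk \cite{Mar} and Khanfir \cite{Kha}; see also \cite{BR}. It is convenient to state it for periodic paths. Let $X$ be c\`adl\`ag with period $1$, and $\Delta_u=X_u-X_{u-}$. For $\Delta_u>0$ define a periodic function by
\[
x_u(t)=\Big(\inf_{[u,t]}X-X_{u-}\Big)^+,\qquad u\le t<u+1.
\]
Write $\|y\|_\Delta$ for the distance from $y$ to $\Delta\mathbb Z$. For $a,\delta\ge0$ and $t\le t'\le t+1$ set $C^\delta=X-\sum_{\Delta_u>\delta}x_u$ and
\begin{equation}\label{eq:metric}
d^\delta_{X,a}(t,t')=\sum_{\Delta_u>\delta}\|x_u(t)-x_u(t')\|_{\Delta_u}
+a\Big(C^\delta_t+C^\delta_{t'}-2\max\Big(\inf_{[t,t']}C^\delta,\inf_{[t',t+1]}C^\delta\Big)\Big),
\end{equation}
where $u$ runs over one period. We call the two summands the \emph{loop term} and the \emph{tree term}, and omit $\delta$ when it is $0$.

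Suppose that $X$ has no negative jumps. Then $x_u$ is continuous except for a jump $\Delta_u$ at $u$. We have $x_u(t')\le x_u(t)$ unless $u\in(t,t']$ modulo $1$. Moreover
\begin{equation}\label{eq:disjoint}
\sum_{u\in(t,t']}x_u(t')\le X_{t'}-\inf_{[t,t']}X,
\end{equation}
since the summands are the lengths of the disjoint intervals $(X_{u-},\inf_{[u,t']}X)$. Cutting a period into finitely many intervals $[t_i,t_{i+1})$ of small oscillation shows that $\sum x_u$ converges uniformly. Hence $C$ is continuous, $d_{X,a}$ is a continuous pseudo-metric on $\mathbb R/\mathbb Z$, and $C^\delta\to C$ and $d^\delta_{X,a}\to d_{X,a}$ uniformly as $\delta\to0$. Let $\sL(X,a)$ be the quotient space with the image of Lebesgue measure. It does not change if we shift time or add a constant to $X$.

\subsection{Bridges}\label{sec:bridges}

Let $\theta_1\ge\theta_2\ge\dots\ge0$ and $\theta_0\ge0$ satisfy $\sum_{i\ge0}\theta_i^2=1$. With a standard Brownian bridge $B$ and independent uniform variables $U_i$, put
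\[
X^\theta_t=\theta_0B_t+\sum_{i\ge1}\theta_i(\mathbf 1_{U_i\le t}-t),\qquad0\le t\le1,
\]
and extend periodically. Random parameters are sampled independently of $B$ and the $U_i$. We use \emph{Kallenberg's criterion} \cite[Thm.~2.2]{Kal} in the following form. For each $N$ let $y_1,\dots,y_N$ be exchangeable, with decreasing rearrangement $(y_{(j)})$, and suppose that $\sum y_i=o_p(1)$ and $\min y_i\ge-o_p(1)$. Then $(\sum_{i\le Nt}y_i)_{0\le t\le1}\convdis\Sigma X^\Theta$ if and only if
\[
\Big(\sum y_i^2,y_{(1)},y_{(2)},\dots\Big)\convdis(\Sigma^2,\Sigma\Theta_1,\Sigma\Theta_2,\dots).
\]

For $1<\alpha\le2$ let $X^{(\alpha)}$ be the L\'evy process with $\E\exp(-yX^{(\alpha)}_t)=\exp(ty^\alpha)$. It satisfies $\P(X^{(\alpha)}_t\ge0)=1-1/\alpha$. Let $\Xb$ and $\Xe$ be its bridge and normalized excursion; see \cite[Ch.~VIII]{Ber} and \cite{Cha}. The bridge has the form $\Sigma X^\Theta$, with $\Theta_0=0$ if $\alpha<2$, and with $\Theta_0=1$, $\Sigma=\sqrt2$ if $\alpha=2$. It has a unique minimum, at a continuity point, and shifting cyclically to this minimum gives $\Xe$. The laws of $(\Xe_{1/4+t}-\Xe_{1/4})_{t\le1/2}$ and $(X^{(\alpha)}_t)_{t\le1/2}$ are mutually absolutely continuous.

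For $\alpha<2$ the stable looptree is $\sL_\alpha=\sL(\Xe,0)=\sL(\Xb,0)$. The Brownian tree, coded by a standard Brownian excursion, is $\CRT=\sL(B,1)$.

\section{The phase transition}

We describe the three regimes in turn, and then state the result from which the limits are derived. No regularity of the weights is assumed.

\subsection{The $\alpha$-stable looptree regime}

Our main result is the following equivalence.

\begin{theorem}\label{te:main}
Let $1<\alpha<2$. The following are equivalent.
\begin{enumerate}
\item There are constants $c_n>0$ with $c_n^{-1}\mO_n^\omega\convdis\sL_\alpha$ in the GH sense.
\item We have $\nu=1$, and $T(x)=\sum_{k>x}\iota_{k+2}r^k$ varies regularly with index $-\alpha$.
\end{enumerate}
In this case the convergence holds in the GHP sense, for any $c_n$ with $n|\Gamma(1-\alpha)|T(c_n)\to1-s(r)$.
\end{theorem}

\begin{remark}
The weights may vanish on most integers. For example, take $\iota_{k+2}r^k=cj^{-2\alpha-1}$ if $k=j^2$ and $\iota_{k+2}=0$ otherwise, with $c$ small and $r$ determined by $\psi(r)=1$.

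For $\iota_{k+2}=L_kk^{-\alpha-1}r^{-k}$ we get $c_n^\alpha\sim nL_{\lfloor c_n\rfloor}\Gamma(-\alpha)/(1-s(r))$. This recovers \cite[Thm.~3.2]{SS}, except that the factor $L_n$ printed there should be $L_{\lfloor c_n\rfloor}$. The difference matters for sequences such as $L_k\sim\log k$.
\end{remark}

\subsection{The circle regime}

Let $\mathbb S$ be the circle of length one with its uniform measure. Here our criterion concerns the profile of $\mO_n^\omega$ and not the weights.

\begin{theorem}\label{te:circle}
We have $c_n^{-1}\mO_n^\omega\convdis\mathbb S$ in the GH sense if and only if $k_1/c_n\to1$ and $(n+\sum_{i\ge2}k_i^2)/c_n^2\to0$ in probability. The convergence then holds in the GHP sense. This is the case, with $c_n=n$, if $\iota_k\sim(k!)^\gamma$ for some $\gamma>0$.
\end{theorem}

The last assertion was predicted in \cite[Rem.~3.6]{SS}.

\subsection{The Brownian tree regime}

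Put $V(x)=\sum_{k\le x}k^2\iota_{k+2}\tau^k$ and $s_\odd=\sum_{k\text{ odd}}\iota_{k+2}\tau^k$, and let
\[
\sigma_\omega^2=\operatorname{Var}\xi,\qquad\kappa_\omega=\frac1{1-\tau}-\frac{s_\odd}{1-s(\tau)+2s_\odd}.
\]

\begin{theorem}\label{te:crt}
There are constants $c_n>0$ with $c_n^{-1}\mO_n^\omega\convdis\CRT$ in the GH sense if and only if $\nu\ge1$ and $V$ varies slowly. The convergence then holds in the GHP sense, with
\[
c_n=\frac{\sigma_\omega^2+\kappa_\omega}{2\sigma_\omega}\sqrt n\quad\text{if }V(\infty)<\infty,\qquad
c_n\to\infty,\ \ c_n^2\sim\frac{nV(c_n)}{4(1-s(\tau))}\quad\text{if }V(\infty)=\infty.
\]
\end{theorem}

Convergence was known for $\nu>1$ \cite{Stu20}. The two cases with $\nu=1$ are those left open in \cite[Sec.~3.3]{SS}. For uniform maps $\tau=1/4$, $\sigma_\omega^2=2$ and $\kappa_\omega=10/9$, which gives Caraceni's constant $7\sqrt2/9$.

\subsection{Prescribed face degrees}

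Let $\mO(\bk)$ be uniform among the outerplanar maps with profile $\bk$.

\begin{theorem}\label{te:profile}
Consider a sequence of profiles with $n\to\infty$ such that $k_i/\sigma\to\theta_i$ for all $i\ge1$ and $\kappa/\sigma^2\to\lambda$. Let $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$. Put $a=\frac12(1+\lambda/\theta_0^2)$ if $\theta_0>0$, and $a=0$ otherwise. Then
\[
\sigma^{-1}\mO(\bk)\convdis\sL(X^\theta,a)
\]
in the GHP sense. If $\theta_0>0$, then almost surely the tree term of the limit is not identically zero.
\end{theorem}

Every sequence of profiles with $n\to\infty$ has a subsequence that satisfies the hypotheses, and a Boltzmann map is uniform given its profile. By Skorokhod's representation theorem, the result also applies to random profiles whose parameters converge in distribution. So for arbitrary weights, which may depend on $n$, the spaces $\sigma^{-1}\mO_n^\omega$ are tight and all their limits are mixtures of the spaces $\sL(X^\theta,a)$. The case $b=1$ covers dissections. For $p$-angulations it returns the constants in \cite{CHK}.

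\section{On a tree-like representation}

\subsection{Pieces}

A \emph{piece} $p$ is specified by an integer $g\ge0$ and a possibly empty list $f_1,\dots,f_m$ of positive integers. Its size is $|p|=g+\sum f_j$. It is the map formed by a path $y_0,\dots,y_{|p|}$ and an \emph{apex} $v$ joined to
\[
y_g,\ y_{g+f_1},\ y_{g+f_1+f_2},\ \dots,\ y_{|p|}.
\]
Its inner faces have degrees $f_j+2$. Its \emph{base} is the oriented edge $(y_0,y_1)$ if $g\ge1$, and $(y_0,v)$ if $g=0$. Its \emph{slots} are the oriented edges $(y_x,y_{x+1})$, numbered by $0\le x<|p|$.

Consider a plane forest in which each node carries a piece whose size is its outdegree, so that its children correspond to slots. Identify the base of each child with its slot, and identify the tails of the bases of all the roots.

\begin{lemma}\label{le:bij}
This gives a bijection between such forests with $N\ge1$ nodes and outerplanar maps with $n$ vertices. The apexes correspond to the non-root vertices, and the inner faces of the pieces to those of the map. If the forest has $\varrho$ trees, then the values of $g$ sum to $b-\varrho$.
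\end{lemma}

\begin{proof}
We combine the two decompositions in \cite[Sec.~4]{SS}. Call a map planted if its root vertex lies in exactly one block. An outerplanar map is a sequence of planted maps glued at their root vertices. A planted map is a rooted dissection, possibly a single edge, with a sequence of planted maps attached to each non-root vertex.

Take a planted map with root vertex $y_0$. If the sequence at the head of the root edge is non-empty, call this head $y_1$ and detach the first map of the sequence. Assign the remainder to the slot $(y_0,y_1)$, and repeat with the detached map. After $g\ge0$ rounds we reach a planted map with root edge $(y_g,v)$ and nothing attached at $v$. The inner faces at $v$, listed from the root edge on, determine $f_1,\dots,f_m$ and the path $y_g,\dots,y_{|p|}$. Each edge $(y_x,y_{x+1})$ of this path cuts off a dissection. Together with the maps attached to its vertices other than $y_x$, this is a planted map, which we assign to the slot.

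Every step is reversible. So planted maps correspond to pieces with an arbitrary planted map in each slot. Each non-root vertex other than $v$ is a non-root vertex of exactly one of these maps, and induction gives the bijection. The last claim holds because the sizes sum to $N-\varrho$ and the $f_j$ sum to $N-b$.
\end{proof}

Number the nodes $1,\dots,N$ in depth-first order, visiting slots in decreasing order. Let $p_i$ be the piece of node $i$, with size $\xi_i$, parameter $g_i$ and apex $v_i$, and let $o_i$ be the tail of its base. The \L ukasiewicz path is given by $W_0=\varrho$ and $W_i=W_{i-1}+\xi_i-1$.

By the cycle lemma, exactly $\varrho$ of the $N$ cyclic shifts of a sequence of $N$ pieces with total size $N-\varrho$ code a forest. Hence for $\mO(\bk)$, given $\varrho$, a uniform cyclic shift of $(p_i)$ is uniform among all sequences with the prescribed faces and $\sum g_i=b-\varrho$. Also $\P(\varrho=j)=j\binom{N+b-j-1}{N-1}/\binom{N+b}{N+1}$. Since $b\le N$, this gives
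\begin{equation}\label{eq:rho}
\P(\varrho=j)\le j2^{1-j},\qquad\P(\varrho=1)=\frac{N(N+1)}{(N+b)(N+b-1)}\ge\frac14.
\end{equation}

Let $\mP_n$ be $\mO_n^\omega$ conditioned on $\varrho=1$. The generating series of weighted pieces is $\phi$. So the tree of $\mP_n$ is distributed as $\cT_N$. Given the tree, the pieces are independent and drawn proportionally to their weights.

\subsection{Distances}

Before node $i$ is visited, the bases of the waiting nodes form a stack of height $W_{i-1}$ with that of $i$ on top. The visit replaces this base by the slots of $p_i$, with slot $0$ lowest. The tail of each edge in the stack is an endpoint of the edge below it. The tail at a given level does not change until the stack drops below that level. Hence $o_1=o_N$ is the root vertex, and for $i\le j$ the graph distance $d$ satisfies
\begin{equation}\label{eq:stack}
d(o_i,o_j)\le W_{i-1}+W_{j-1}-2\min_{i-1\le l\le j-1}W_l,\qquad d(o_i,v_i),\ d(o_i,o_{i+1})\le g_i+3.
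\end{equation}

Gluing along an edge or at a vertex preserves distances within each part. The map coded by the subtree of a node $l$ meets the other pieces only in the base of $l$. So if $j$ belongs to this subtree and $i$ does not, then
\begin{equation}\label{eq:add}
0\le d(o_i,o_l)+d(o_l,o_j)-d(o_i,o_j)\le2.
\end{equation}

We say that a piece has two kinds of \emph{items}: $g$ unit items of size $1$, and faces of sizes $f_1,\dots,f_m$. Let $\eta(p)$ be the total size of its items after a largest one is removed, and put $\eta_i=\eta(p_i)$. Thus $g_i\le\eta_i+1$. A largest face, if there is one, is an isometrically embedded cycle which contains all but $\eta(p)$ of the $y_x$ and the apex. Therefore, for $0\le x,x'<|p|$,
\begin{equation}\label{eq:piece}
d(y_x,y_{x'})=\|x-x'\|_{|p|-1}+O(1+\eta(p))
\end{equation}
with an absolute constant. If there is no face this is trivial, since then $|p|\le1+\eta(p)$.

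\section{Proofs for prescribed face degrees}

\subsection{Proof of Theorem~\ref{te:profile}}

It suffices to prove the theorem along a subsequence of any given subsequence. So we may assume that one of the following holds.
\begin{itemize}
\item[(A)] $\sigma^2/N\to\infty$.
\item[(B)] $\sigma^2=O(N)$, $b/N\to\beta$, and $\#\{i:k_i=k\}/N\to\mu_k$ for each $k\ge1$.
\end{itemize}
In case (B) put $\mu=\sum\mu_k$ and $\mu_\odd=\sum_{k\text{ odd}}\mu_k$. The bound on $\sigma^2$ gives $\sum k^2\mu_k<\infty$, $\beta+\sum k\mu_k=1$, $F/N\to\mu$ and $F_\odd/N\to\mu_\odd$.

We note that
\begin{equation}\label{eq:a}
2a\theta_0^2=\theta_0^2+\lambda.
\end{equation}
For this we must check that $\theta_0=0$ forces $\lambda=0$. In case (A) we have $\lambda=0$. In case (B), for fixed $j$ we have $k_1+\dots+k_j=O(\sqrt N)$, and so $\sigma^2-\sum_{i\le j}k_i(k_i+1)\ge\frac32N-o(N)$. Hence $\theta_0>0$.

\begin{lemma}\label{le:pieces}
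For any sequence of profiles with $n\to\infty$, the pieces of $\mO(\bk)$ satisfy
\begin{gather*}
\varrho=O_p(1),\qquad\sum\xi_i(1+\eta_i)^2=O_p(\sigma^2),\qquad\max\eta_i=o_p(\sigma),\\
\sum\xi_i(\xi_i-1)=(1+o_p(1))\sigma^2,\qquad\max_j|\xi_{(j)}-k_j|=o_p(\sigma).
\end{gather*}
In case (B) their empirical distribution converges in probability to
\[
\pi(g;f_1,\dots,f_m)=\frac{\beta^g}{(1+\beta)^{g+1}}\cdot\frac{\mu_{f_1}\cdots\mu_{f_m}}{(1+\mu)^{m+1}}.
\]
\end{lemma}

We now condition on $\varrho$ and on the multiset of pieces. By Skorokhod's representation theorem along a further subsequence, we may treat them as deterministic, with Lemma~\ref{le:pieces} holding for $O$ and $o$ in place of $O_p$ and $o_p$. For $t,t'\in[0,1)$ set
\[
X^n_t=W_{\lfloor Nt\rfloor}/\sigma,\qquad d_n(t,t')=d(o_{\lfloor Nt\rfloor+1},o_{\lfloor Nt'\rfloor+1})/\sigma,
\]
and extend periodically. Let $C^{n,\delta}$ be the function $C^\delta$ of the path $X^n$. Call random variables $R_{n,\delta}$ \emph{negligible} if $\lim_{\delta\to0}\limsup_n\P(|R_{n,\delta}|>\epsilon)=0$ for all $\epsilon>0$.

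\begin{lemma}\label{le:compare}
Let $U,U'$ be independent and uniform on $[0,1)$. Then $d_n(U,U')-d^\delta_{X^n,a}(U,U')$ is negligible. If $\theta_0>0$, then
\[
\lim_{\epsilon\to0}\limsup_{\delta\to0}\limsup_{n}\P(C^{n,\delta}_U-\inf C^{n,\delta}\le\epsilon)=0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{te:profile}]
Shift time in $X^n$ and $d_n$ by a uniform multiple of $1/N$, and recentre $X^n$ to start at $0$. Up to an error $\varrho/\sigma$, it becomes the partial sum process of a uniform permutation of the numbers $(\xi_i-1)/\sigma$. Since $\sum(\xi_i-1)^2=\sum\xi_i(\xi_i-1)+\varrho$, Lemma~\ref{le:pieces} and Kallenberg's criterion give $X^n\convdis X^\theta$. We may assume that this convergence is almost sure.

Let $\delta>0$ differ from all $\theta_i$. The Skorokhod time changes eventually match the finitely many jumps above $\delta$. After these time changes the corresponding functions $x_u$ and $C^{n,\delta}$ converge uniformly. As $X^\theta$ is almost surely continuous at $U$, $U'$ and $0$, we get $d^\delta_{X^n,a}(U,U')\to d^\delta_{X^\theta,a}(U,U')$. Letting $\delta\to0$, Lemma~\ref{le:compare} shows that
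\begin{equation}\label{eq:twopoint}
d_n(U,U')\to d_{X^\theta,a}(U,U')\quad\text{in probability}.
\end{equation}
In the same way, $C_U>\min C$ almost surely if $\theta_0>0$. This is the last claim of the theorem.

Given $\epsilon>0$, there is a random $\epsilon'>0$ such that for large $n$ we can cut $[0,1)$ into intervals of length at least $\epsilon'$ on which $X^n$ oscillates by at most $\epsilon$. By \eqref{eq:stack} and $o_1=o_N$, each has $d_n$-diameter at most $4\epsilon$, and neighbouring intervals are at distance $o(1)$. So the $d_n$ are asymptotically equicontinuous. Together with \eqref{eq:twopoint} and the continuity of $d_{X^\theta,a}$, this yields $\sup|d_n-d_{X^\theta,a}|\to0$ in probability.

By \eqref{eq:stack} we may replace each $o_i$ by $v_i$. The parametrization by time then gives a correspondence with vanishing distortion, to which we add the root vertex. It supports a coupling of the two measures, apart from the mass $1/n$ of the root. This proves GHP convergence.
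\end{proof}

\subsection{Proving Lemma~\ref{le:pieces}}

\begin{proof}
By \eqref{eq:rho} the variable $\varrho$ is tight, so we may fix its value. Shift the pieces cyclically at random and label the items. The two kinds of items are then placed independently, each by a P\'olya urn: if $m$ items of a kind are present, $l$ of them in a given piece, the next joins this piece with probability $(l+1)/(N+m)$. Hence two items share a piece with probability $2/(N+1)$ if they are of the same kind, and $1/N$ otherwise. Three items share a piece with probability $O(N^{-2})$. The sharing events of two disjoint pairs have covariance $O(N^{-3})$.

The sizes $|I|$ of the items satisfy $\sum|I|\le N$ and $\sum|I|^2\le2\sigma^2$. Let $R_I$ be the total size of the other items in the piece of $I$. Then $\E R_I^2=O(\sigma^2/N)$, and so
\[
\E\max\eta_i^3\le\E\sum\xi_i\eta_i^2\le\sum_I|I|\,\E R_I^2=O(\sigma^2).
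\]
This proves both claims on the $\eta_i$. Items larger than $\max\eta_i$ lie in distinct pieces, and a piece exceeds its largest item by at most $\max\eta_i$. Hence $|\xi_{(j)}-k_j|\le2\max\eta_i+1$.

Next, $\sum\xi_i(\xi_i-1)=\sum k_i(k_i-1)+Q$ with $Q=\sum_I|I|R_I$. Writing $K=\sum k_i=N-b$, we have
\[
\E Q=\frac{2(K^2+Kb+b^2)}N+O(\sigma^2/N)=2K+\frac{2b^2}N+O(\sigma^2/N).
\]
Equal, overlapping and disjoint pairs of items contribute $O(\sigma^4/N)$, $O(\sigma^2)$ and $O(N)$ to the variance of $Q$. All three are $o(\sigma^4)$, so $\sum\xi_i(\xi_i-1)=(1+o_p(1))\sigma^2$.

In case (B), the numbers of items of the two kinds in two fixed pieces are coordinates of uniform weak compositions. They converge jointly to independent geometric variables with means $\beta$ and $\mu$. The face sizes are sampled without replacement from the $k_i$. So the two pieces converge in law to $\pi\otimes\pi$, and Chebyshev's inequality gives the last claim.
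\end{proof}

\subsection{Proving Lemma~\ref{le:compare}}

Recall that $\varrho$ and the multiset of pieces are fixed. We first describe an ancestral line by a birthday problem. This is a form of the Foata--Fuchs construction; see \cite{FF}.

\begin{lemma}\label{le:spine}
The slots leading from a root to a uniform node may be realized as the first $H$ terms of a uniform ordering of all $N-\varrho$ slots. Both $H\sigma/N$ and its reciprocal are $O_p(1)$.
\end{lemma}

\begin{proof}
Label the pieces. There are $j(m-1)!$ plane forests with $j$ trees on $m$ labelled nodes with given outdegrees summing to $m-j$. Our forest is uniform among $\varrho(N-1)!$ of these. Fix a label $w$ and a list of $h\le N-2$ slots belonging to distinct labels other than $w$. Let $R$ be $\varrho-1$ plus the number of unlisted slots of these labels and of $w$. The list is the ancestral line of $w$ in $\varrho R(N-h-2)!$ forests, so with probability $R(N-h-2)!/(N-1)!$.

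Now order the slots and $\varrho-1$ blanks uniformly. Stop before the first entry that is a blank, a slot of $w$, or a slot of a label already seen. This produces the list with the same probability. Admissible lists of length $N-1$ have probability $1/(N-1)!$ in both models. The first claim follows.

Two given entries are slots of the same label with probability $q\sim\sigma^2/N^2$. For uniform $w$, a union bound gives $\P(H<h)\le\binom h2q+O(h/N)$. Hence $\P(H<\epsilon N/\sigma)=O(\epsilon^2)+o(1)$.

Next let $Z$ count such pairs among the first $h=\lceil AN/\sigma\rceil$ entries, where $A\ge3$. Then $\E Z$ is of order $A^2$. Three entries share a label with probability $O(q\max\xi_i/N)=O(q^{3/2})$. Two disjoint pairs both do so with probability at most $(1+O(1/N))q^2$. Thus $\operatorname{Var}Z=O(A^3)$ for large $n$, and $\P(H\ge h)\le\P(Z=0)=O(1/A)$.
\end{proof}

Now draw independent uniform slots. Write $(P_m,x_m)$ for the piece and the number of the $m$th one. Glue copies of these pieces into a chain, identifying the base of $P_{m+1}$ with the chosen slot of $P_m$. Let $D_h$ be the distance from the tail of the first base to the tail of the $h$th chosen slot. Put $\ell(p,x)=\|x\|_{|p|-1}+e_{|p|}$, where $e_{|p|}\in[0,1]$ is chosen so that the average of $\ell(p,x)$ over $0\le x<|p|$ is $(|p|-1)/4$. Set
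\[
Y_h=D_h-\sum_{m\le h}\ell(P_m,x_m).
\]

\begin{lemma}\label{le:chain}
For fixed $A$ and $h_0=\lceil AN/\sigma\rceil$ we have $\max_{h\le h_0}|Y_h-h\kappa/(4N)|=o_p(\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:add} and \eqref{eq:piece}, $Y_h=O(\sum_{m\le h}(1+\eta(P_m)))$. By Lemma~\ref{le:pieces}, $\E(1+\eta(P_1))^2=O(\sigma^2/N)$. So the maximum is $O_p(\sqrt N)$, which settles case (A).

In case (B), cut the chain into segments of a fixed length $m$. By \eqref{eq:add}, $Y$ is additive over segments up to an error $2$ per cut, and $\E Y_m^2$ is bounded in $n$. An incomplete segment contributes $O(m(1+\max\eta_i))=o(\sigma)$. Kolmogorov's inequality gives
\[
\max_{h\le h_0}|Y_h-h\,\E Y_m/m|\le2h_0/m+o_p(\sigma).
\]
Since $\sum_p|p|\pi(p)=1$, the law of $(P_1,x_1)$ converges in total variation to $\hat\pi(p,x)=\pi(p)$, $0\le x<|p|$. So $\E Y_m$ converges to the expectation $\hat\E Y_m$ for the $\hat\pi$-chain. It remains to show that
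\begin{equation}\label{eq:goal}
\lim_{m\to\infty}\frac{\hat\E Y_m}m=\frac14\Big(1+\beta-\frac{\mu_\odd}{1+2\mu_\odd}\Big),
\end{equation}
as the right side is the limit of $\kappa/(4N)$.

We split the passage from a base to a slot into moves acting on an oriented edge $(y,y')$. A \emph{block move} passes to $(y',y'')$ with $y''$ a new vertex. A \emph{$(k,j)$-move}, where $1\le j\le k+1$, adds a path $y=z_0,\dots,z_{k+1}=y'$ and passes to $(z_{j-1},z_j)$. Call it a \emph{turn} if $j=k+1$. A \emph{run} is a geometric number, with mean $\mu$, of independent turns with $k$ chosen proportionally to $\mu_k$. A \emph{fan move} is a run followed by a $(k,j)$-move with $j\le k$, each chosen with probability $\mu_k/(1-\beta)$.

The part of a piece beyond the chosen slot does not affect distances. Summing $\pi$ over this part shows how a $\hat\pi$-slot is reached. First comes a geometric number of block moves with mean $\beta$. Then, independently and with probability $1-\beta$, comes a fan move. The chain is therefore an i.i.d.\ sequence of block moves and fan moves with probabilities $\beta$ and $1-\beta$, with one move per slot on average. Turns keep the head of the edge and block moves use only the head, so we may insert an independent run before each block move. We obtain i.i.d.\ moves, $1+\mu$ per slot on average. A block move has probability $\beta/(1+\mu)$ and each $(k,j)$-move has probability $\mu_k/(1+\mu)$.

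Consider the distances from the starting vertex to the head and the tail of the current edge. Let $M$ be their average and $\chi\in\{-1,0,1\}$ their difference. A block move increases $M$ by $(1+\chi)/2$ and leads to $\chi'=1$. For fixed $k$, the distance to $z_j$ is the smaller of the distance to $y$ plus $j$ and the distance to $y'$ plus $k+1-j$. So, as $j$ ranges over $1,\dots,k+1$:
\begin{itemize}
\item the new values $\chi'$ sum to $\chi$;
\item $\chi'=0$ occurs once if $k+\chi$ is even, and never otherwise;
\item the increments of $M$ sum to $k(k+2)/4$ for even $k$, and to $(k(k+2)+2\cdot\mathbf 1_{\chi=0}-1)/4$ for odd $k$.
\end{itemize}
Thus $\chi$ is a Markov chain, and the state $1$ is reachable from every state. In equilibrium, with $q_0=\P(\chi=0)$,
\[
(1+\mu)\E\chi=\beta+\mu\E\chi,\qquad(1+\mu)q_0=(\mu-\mu_\odd)q_0+\mu_\odd(1-q_0).
\]
Hence $\E\chi=\beta$ and $q_0=\mu_\odd/(1+2\mu_\odd)$. The ergodic theorem gives
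\[
\frac{D_m}m\to\frac{\beta(1+\beta)}2+\frac14\sum_kk(k+2)\mu_k-\frac{\mu_\odd}{4(1+2\mu_\odd)}
\]
almost surely. This also holds in $L^1$, because $D_m\le x_1+\dots+x_m$ and $\hat\E x_1<\infty$. Finally,
\[
\hat\E\ell=\frac14\sum_p|p|(|p|-1)\pi(p)=\frac14\Big(\sum_kk(k+1)\mu_k+2\beta^2\Big).
\]
Subtracting and using $\sum k\mu_k=1-\beta$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:compare}]
Call a piece \emph{large} if $|p|-1>\delta\sigma$, and \emph{small} otherwise. For a uniform slot, $x\mathbf 1_{\text{small}}$ has mean
\[
\frac1{2(N-\varrho)}\sum_{i\text{ small}}\xi_i(\xi_i-1)=\frac{\sigma^2}{2N}(\theta_0^2+\epsilon_{n,\delta})
\]
with $\epsilon_{n,\delta}$ negligible. The variable $\ell\mathbf 1_{\text{small}}$ has half this mean, and both have second moment $O(\delta\sigma^3/N)$. By Kolmogorov's inequality, the maximal deviation of their first $h_0$ partial sums from the means is negligible after division by $\sigma$.

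The first $h_0$ terms of a uniform ordering are independent slots conditioned to be distinct. As $h_0=O(\sqrt N)$, this event has probability bounded away from zero. So the last estimate and Lemma~\ref{le:chain} hold for the uniform ordering too. By Lemma~\ref{le:spine}, letting $A\to\infty$ last, they hold along the ancestral line of a uniform node.

For a node $i$, consider the slots $(p,x)$ leading to it. Let $h(i)$ be their number, $S(i)$ the sum of $x$ over the small ones, and $\Lambda(i)$ the sum of $\|x\|_{|p|-1}$ over the large ones. Put $D(i)=d(o_1,o_i)$. There are $O(\delta^{-2})$ large pieces, so their terms $e_{|p|}$ may be dropped. Using \eqref{eq:a}, we have shown that
\begin{equation}\label{eq:line}
\frac1\sigma\max_i\Big|S(i)-\frac{\theta_0^2\sigma^2h(i)}{2N}\Big|\quad\text{and}\quad\frac1\sigma\max_i|D(i)-\Lambda(i)-aS(i)|
\end{equation}
are negligible, where $i$ ranges over a uniform node and its ancestors.

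For large $n$, the jumps of $X^n$ above $\delta$ occur at the times $w/N$ with $w$ a large node, and have size $(\xi_w-1)/\sigma$. At a time $t$ representing node $i$, the value $\sigma x_{w/N}(t)$ is the number of the slot of $w$ leading to $i$, or $0$ if there is none. The numbers of all slots leading to $i$ sum to $W_{i-1}+O(\varrho)$. Hence $\sigma C^{n,\delta}_t=S(i)+O(\varrho)$. As $S(1)=0$, the second claim of the lemma follows from \eqref{eq:line} and the lower bound on $H$ in Lemma~\ref{le:spine}.

Let $j\le j'$ be the nodes represented by $U,U'$. Since $H=o_p(N)$, with high probability they are distinct and neither is an ancestor of the other. Suppose they lie in the same tree. Let $w$ be their last common ancestor, and let $i,i'$ be its children towards $j,j'$, in slots $x,x'$. By \eqref{eq:add} and \eqref{eq:piece},
\[
d(o_j,o_{j'})=D(j)-D(i)+D(j')-D(i')+\|x-x'\|_{\xi_w-1}+o(\sigma).
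\]
Whether $w$ is large or small, the loop term of $\sigma d^\delta_{X^n,a}(U,U')$ is
\[
\Lambda(j)-\Lambda(i)+\Lambda(j')-\Lambda(i')+\|x-x'\|_{\xi_w-1}+O(\delta\sigma).
\]
The nodes between $j$ and $j'$ descend from $w$ and include $i'$. So the minimum of $S$ over them lies in $[S(w),S(w)+\delta\sigma]$, as do $S(i)$ and $S(i')$. The minimum over the complementary arc is $0$. The tree term is therefore
\[
a\big(S(j)-S(i)+S(j')-S(i')\big)+O(\delta\sigma+\varrho),
\]
and \eqref{eq:line} gives the first claim. If $j,j'$ lie in different trees, then $d(o_j,o_{j'})=D(j)+D(j')$, the loop term is $\Lambda(j)+\Lambda(j')$, and both minima of $S$ are $0$. Again \eqref{eq:line} applies.
\end{proof}

\section{Proofs in the looptree and Brownian tree regimes}

\subsection{Proof of Theorems~\ref{te:main} and \ref{te:crt}}

Throughout this section $1<\alpha\le2$. We need four lemmas. The first two reduce questions on the map and its weights to questions on $\cT_N$.

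\begin{lemma}\label{le:transfer}
The total variation distance between the profiles of $\mO_n^\omega$ and $\mP_n$ tends to zero. If $\nu\ge1$, then $\kappa/N\to\kappa_\omega$ in probability for both maps.
\end{lemma}

\begin{lemma}\label{le:tauber}
Let $\nu>0$ and $\Psi(y)=G(1-y)-(1-y)$. The following are equivalent.
\begin{enumerate}
\item $\nu\ge1$ and $V$ varies regularly with index $2-\alpha$.
\item $\Psi$ varies regularly at $0$ with index $\alpha$.
\item $\P(\zeta>n)$ varies regularly with index $-1/\alpha$.
\end{enumerate}
If these hold and $V(\infty)=\infty$, then $\Psi(1/x)\sim\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)(1-s(\tau))}V(x)x^{-2}$.
\end{lemma}

The other two lemmas give necessity.

\begin{lemma}\label{le:identify}
Suppose that $c_n^{-1}\mO_n^\omega\convdis\sL$ in the GH sense. If $\sL=\sL(\Sigma X^\Theta,0)$ with $0<\Sigma<\infty$ and $\Theta_0=0$, then
\begin{equation}\label{eq:param}
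(\sigma,k_1,k_2,\dots)/c_n\convdis(\Sigma,\Sigma\Theta_1,\Sigma\Theta_2,\dots).
\end{equation}
If $\sL=\CRT$, then $k_1/\sigma\to0$ in probability.
\end{lemma}

\begin{lemma}\label{le:converse}
Let $W^n$ be the \L ukasiewicz path of $\cT_n$. Suppose that $(W^n_{\lfloor nt\rfloor}/Z_n)_{0\le t\le1}\convdis\Xe$ for some positive random variables $Z_n$. Then $\nu>0$ and $\P(\zeta>n)$ varies regularly with index $-1/\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{te:main} and \ref{te:crt}]
In both theorems the condition on the weights is (1) of Lemma~\ref{le:tauber}. Indeed, $V$ is bounded if $\nu>1$. For $\nu=1$ and $\alpha<2$, the function $V$ has index $2-\alpha$ if and only if $T$ has index $-\alpha$, and then $T(x)\sim\frac{2-\alpha}\alpha V(x)x^{-2}$ \cite[Sec.~VIII.9]{Fel}. Note also that, by \eqref{eq:rho}, the estimates of Lemma~\ref{le:pieces} remain valid given $\varrho=1$. They hold for every sequence of profiles, so they apply to $\mP_n$.

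\emph{Sufficiency.} For large $n$ define $B_n$ by $\Psi(1/B_n)=1/n$. Then $\E\exp(-y(\xi-1)/B_n)=1+(y^\alpha+o(1))/n$ for $y>0$. So a sum of $n$ independent copies of $\xi-1$, divided by $B_n$, converges to $X^{(\alpha)}_1$. The law of $\xi$ is critical and aperiodic. Under these hypotheses the walk conditioned to be at $-1$ after $N$ steps, rescaled by $B_n$, converges to $\Xb=\Sigma X^\Theta$ \cite[Sec.~4]{Duq}. This walk is the uniform cyclic shift of the \L ukasiewicz path of $\cT_N$.

Kallenberg's criterion and Lemma~\ref{le:pieces} now give \eqref{eq:param} for $\mP_n$, with $B_n$ in place of $c_n$. By Lemma~\ref{le:transfer} it holds for $\mO_n^\omega$. We apply Theorem~\ref{te:profile} conditionally on the profile. For $\alpha<2$ we have $\Theta_0=0$, and so $B_n^{-1}\mO_n^\omega\convdis\sL(\Xb,0)=\sL_\alpha$. Here $\Psi(1/x)\sim|\Gamma(1-\alpha)|T(x)/(1-s(r))$, so $B_n\sim c_n$.

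For $\alpha=2$ the limit is $a\sqrt2\,\CRT$. If $V$ is bounded, then $2B_n^2\sim\sigma_\omega^2n$ and $a=\frac12(1+\kappa_\omega/\sigma_\omega^2)$. Otherwise $2B_n^2\sim nV(B_n)/(1-s(\tau))$, so $\sigma^2/N\to\infty$ in probability and $a=\frac12$. In both cases $c_n\sim a\sqrt2B_n$.

\emph{Necessity.} Apply Lemma~\ref{le:identify}, and transfer its conclusion to $\mP_n$ by Lemma~\ref{le:transfer}. Put $Z_N=c_n$ if $\alpha<2$, and $Z_N=\sigma/\sqrt2$ if $\alpha=2$. By Lemma~\ref{le:pieces} and Kallenberg's criterion, the uniform cyclic shift of the \L ukasiewicz path of $\cT_N$, divided by $Z_N$, converges to $\Xb$. Shifting to the first minimum recovers the \L ukasiewicz path, and this operation is almost surely continuous at $\Xb$. So Lemma~\ref{le:converse} applies, and Lemma~\ref{le:tauber} completes the proof.
\end{proof}

\subsection{Proving Lemmas~\ref{le:transfer} and \ref{le:tauber}}

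\begin{proof}[Proof of Lemma~\ref{le:transfer}]
The empirical outdegree distribution of $\cT_N$ converges, and the pieces of $\mP_n$ are conditionally independent. So their empirical distribution converges in probability to the law $\tau^{|p|}\prod_j\iota_{f_j+2}/\phi(\tau)$. In particular, the proportion of pieces with $g=0$ tends to $1-\tau$. Given the profile, the $g_i$ form a uniform weak composition of $b-1$, up to a shift. So the same proportion is $N/(N+b)+o_p(1)$, and $b/N\to\tau/(1-\tau)$ in probability.

By \eqref{eq:rho}, the law of the profile of $\mO_n^\omega$ has density proportional to $(N+b)(N+b-1)/N^2$ with respect to that of $\mP_n$. This quantity is bounded and tends to a positive constant in probability. The first claim follows.

If $\nu\ge1$, then $\sum\xi_i/N\to1=\E\xi$, so the sizes of the pieces are uniformly integrable. A piece has at most $|p|$ faces. Hence $F_\odd/N$ converges to the mean number $s_\odd/(1-s(\tau))$ of odd faces under the limit law. Insert both limits into \eqref{eq:sigma}.
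\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:tauber}]
We use Karamata's theorems and the monotone density theorem \cite[Ch.~1]{BGT}. Condition (2) forces $G'(1)=1$, that is, $\nu\ge1$. Given $\nu\ge1$, it is equivalent to regular variation of $\Psi''$ with index $\alpha-2$, and then $\Psi(y)\sim y^2\Psi''(y)/(\alpha(\alpha-1))$. Also $\tau<1$, $s(\tau)<1$ and $s'(\tau)<\infty$, so
\[
\Psi''(y)=(1+o(1))\frac{\tau^2s''(\tau(1-y))}{1-s(\tau)}+O(1),\qquad y\downarrow0.
\]
If $V$ is bounded, then $V$ and $\Psi''$ both have finite positive limits. Otherwise, $\tau^2s''(\tau(1-1/x))$ varies regularly with index $2-\alpha$ if and only if $V$ does, and it is then asymptotic to $\Gamma(3-\alpha)V(x)$. This proves the formula and the equivalence of (1) and (2).

The function $f(z)=\E z^\zeta$ satisfies $f=zG(f)$, that is, $1-z=\Psi(1-f)/G(f)$. So (2) holds if and only if $1-f(z)$ varies regularly in $1-z$ with index $1/\alpha$. As $1/\alpha<1$, this is equivalent to (3).
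\end{proof}

\subsection{Proving Lemma~\ref{le:identify}}

\begin{proof}
We first show that the metric space $\sL(X,a)$ determines the jump sizes of $X$ and whether the tree term vanishes. Compare the topological description in \cite{Kha}.

Fix a jump time $u$. Let $d'$ be the pseudo-metric \eqref{eq:metric}, with $\delta=0$, without the summand for $u$. Let $L_u\subset\sL(X,a)$ be the closed set where $d'(u,\cdot)=0$. The function $x_u$ induces a continuous map $\pi_u:\sL(X,a)\to\mathbb R/\Delta_u\mathbb Z$, which preserves distances on $L_u$.

Suppose that $x_u$ is not constant near $t\in(u,u+1)$. Then $X_{t-}=\inf_{[u,t]}X\ge X_{u-}$. For $u'\in(t,u+1)$ the function $x_{u'}$ is constant on $[u,t]$. For $u'\in(u,t]$ it vanishes on $[u,u')$, and $x_{u'}(t)\in\{0,\Delta_{u'}\}$. By \eqref{eq:disjoint}, for $t'\in[u,t]$,
\[
C_{t'}-C_u=X_{t'}-\inf_{[u,t']}X-\sum_{u'\in(u,t']}x_{u'}(t')\ge0,
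\]
with equality at $t'=t$. So $d'(u,t)=0$. It follows that $L_u$ is a circle of length $\Delta_u$ and, by compactness, that $\pi_u$ is locally constant off $L_u$. By \eqref{eq:metric}, $\pi_u$ is the nearest point projection onto $L_u$. Different jumps give different circles, since $\pi_{u'}$ is constant on $L_u$ for $u'\ne u$.

Let $\Gamma$ be a simple closed curve. If all $\pi_u$ were constant on $\Gamma$, it would embed into the real tree given by the tree term, which is impossible. So some $\pi_u$ is not constant on $\Gamma$, and then $\Gamma$ meets $L_u$. On an open arc that is a component of $\Gamma\setminus L_u$ the map $\pi_u$ is constant. The endpoints of this arc lie in $L_u$, so they coincide, and $\pi_u$ would be constant on $\Gamma$. Hence $\Gamma=L_u$. Thus the simple closed curves are exactly the $L_u$. Their lengths are the jump sizes, and the projections onto them determine the loop term, hence also the tree term.

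Now take a subsequence along which $\sigma/c_n$, $(k_i/\sigma)_i$ and $\kappa/\sigma^2$ converge jointly in distribution. Call the first two limits $\Sigma'\in[0,\infty]$ and $\Theta'$. By Theorem~\ref{te:profile}, $\sigma^{-1}\mO_n^\omega$ converges jointly with them to a space $\sL(X^{\Theta'},a)$. This space and $\sL$ have positive finite diameters, so $0<\Sigma'<\infty$. Hence $\sL(\Sigma'X^{\Theta'},a)$ has the law of $\sL$, and we may couple the two constructions so that the spaces are isometric.

If $\sL=\CRT$, there is no simple closed curve, so $\Theta_1'=0$. In the other case $\Sigma'\Theta'_i=\Sigma\Theta_i$ for $i\ge1$ and the tree term vanishes. By the last claim of Theorem~\ref{te:profile} this forces $\Theta_0'=0$, so $\Sigma'=\Sigma$. The limits do not depend on the subsequence.
\end{proof}

\subsection{Proving Lemma~\ref{le:converse}}

The hypothesis concerns only conditioned trees, and the conditioning could be very unlikely. We first find infinitely many scales at which it is harmless. We then spread this property to all scales.

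\begin{proof}
\emph{Step 1: a polynomial lower bound.} By the absolute continuity in Section~\ref{sec:bridges}, the event
\[
\Xe_{0.7}<\inf_{[0.3,0.35]}\Xe<\inf_{[0.35,0.65]}\Xe
\]
has positive probability. On its discrete counterpart, a minimum of $W^n$ on $[0.3n,0.35n]$ starts a fringe subtree with size $m\in[n/4,n/2]$. Trees with a fringe subtree of size $m$ have total weight at most $nA_mA_{n+1-m}$. So there is a constant $c$ such that for every large $n$ some $m\in[n/4,n/2]$ satisfies $A_n\le cn^2A_mA_{n+1-m}$.

For $\hat A_n=64cn^2A_n$ this gives $\hat A_n\le\hat A_m\hat A_{n+1-m}$. So $u_n=\hat A_n^{1/(n-1)}$ satisfies $u_n\le\max(u_m,u_{n+1-m})$. By induction, for every large $n_0$,
\[
\sup_{n\ge n_0}u_n\le\max_{n_0/4\le m<n_0}u_m.
\]
Since $\limsup u_n=\phi(\tau)/\tau$, we get $\tau>0$, hence $\nu>0$. We also get $u_m\ge\phi(\tau)/\tau$ infinitely often, and so
\begin{equation}\label{eq:lower}
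\limsup_{m\to\infty}m^2\P(\zeta=m)>0.
\end{equation}

\emph{Step 2: good scales exist.} Let $(S_m)$ be the random walk with steps distributed as $\xi-1$, and realize $\zeta$ as its hitting time of $-1$. Call $n$ \emph{good} if
\[
\P(2n<\zeta\le4n\mid\zeta>n)\ge1/15.
\]
Put $q_j=\P(2^j<\zeta\le2^{j+1})$. The standard concentration bound for non-degenerate walks gives $\P(\zeta=m)=\P(S_m=-1)/m=O(m^{-3/2})$. So $q_j=O(2^{-j/2})$, while $\sup8^jq_j=\infty$ by \eqref{eq:lower}.

As in the construction of P\'olya peaks, let $j=j(J)$ maximize $q_j\min(8^{j-J},2^{(j-J)/4})$. The first bound shows that a maximizer exists, and the second that $j\to\infty$ as $J\to\infty$. We have $q_{j-1}\le8q_j$, and $q_i\le2^{-(i-j)/4}q_j$ for $i\ge j$. Hence $\sum_{i\ge j-1}q_i\le15q_j$, and $2^{j-1}$ is good. So there are infinitely many good integers.

\emph{Step 3: below a good scale.} Put $\varpi_m=\P(S_m\ge0)$ and $\varpi=1-1/\alpha$. We claim that for every $\epsilon>0$ there is $t_\epsilon\in(0,1)$ such that, for each $t\in(0,t_\epsilon)$ and all sufficiently large good $n$,
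\begin{equation}\label{eq:positivity}
|\varpi_m-\varpi|\le\epsilon\qquad\text{for all }m\in[tn,t_\epsilon n].
\end{equation}
Take $L$ disjoint intervals in $[1/4,3/4]$, and consider the fraction of them on which a path has a non-negative increment. For $X^{(\alpha)}$ it deviates from $\varpi$ by more than $\epsilon/2$ with probability at most $1/(L\epsilon^2)$. By absolute continuity, we may fix $L>30/\epsilon^2$ so large that this probability is below $1/4$ for $\Xe$, for all choices of intervals. Put $t_\epsilon=1/(2L)$.

Let $Z$ be the corresponding fraction for $S$ and the intervals $(n+(i-1)m,n+im]$, $1\le i\le L$. Given $\zeta>n$, the variable $LZ$ is binomial with parameters $L$ and $\varpi_m$. So
\[
\P(|Z-\varpi_m|>\epsilon/2\mid\zeta>n)<1/30.
\]
For $n'\in(2n,4n]$ the intervals lie in $[n'/4,3n'/4]$. Along any sequence for which $n/n'$ and $m/n'$ converge, the law of $Z$ given $\zeta=n'$ converges to that of a fraction for $\Xe$. Here we use that signs do not depend on the normalization, that $\Xe$ has no fixed discontinuities, and that these increments of $\Xe$ have no atom at $0$. By compactness, for large $n$ and all admissible $m$ and $n'$,
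\[
\P(|Z-\varpi|\le\epsilon/2\mid\zeta=n')\ge1/2.
\]
If $n$ is good, then $\P(|Z-\varpi|\le\epsilon/2\mid\zeta>n)\ge1/30$. So some value of $Z$ is within $\epsilon/2$ of both $\varpi$ and $\varpi_m$, which proves \eqref{eq:positivity}.

\emph{Step 4: all scales.} We localize the classical passage from Spitzer's condition to the tail of a ladder time. Sparre Andersen's identity \cite[Sec.~XII.7]{Fel} reads
\[
\Phi(y):=\sum_{l\ge0}\P(\zeta>l)e^{-yl}=\exp\sum_{l\ge1}\frac{\varpi_le^{-yl}}l.
\]
Suppose that $m\to\infty$ along a sequence with $\varpi_{\lceil tm\rceil}\to\varpi$ for all $t>0$. By dominated convergence,
\[
\frac{\Phi(y/m)}{\Phi(1/m)}\to\exp\Big(\varpi\int_0^\infty\frac{e^{-yt}-e^{-t}}t\,dt\Big)=y^{-\varpi}.
\]
The continuity theorem for Laplace transforms and the monotonicity of $\P(\zeta>l)$ then give
\begin{equation}\label{eq:ratio}
\P(\zeta>tm)/\P(\zeta>m)\to t^{-1/\alpha},\qquad t>0,
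\end{equation}
along this sequence. Since $2^{-1/\alpha}-4^{-1/\alpha}>1/5$, its terms are eventually good. It follows that there are $\epsilon_0>0$ and $M>1$ such that $m\ge M$ is good whenever $|\varpi_l-\varpi|\le\epsilon_0$ for all $l\in[m/M,Mm]$.

Put $t_*=t_{\epsilon_0}/M$. By Step 3, $\lfloor t_*n\rfloor$ is good for every sufficiently large good $n$. Iterating downwards from the good integers of Step 2, we find a good integer in $[x,2x/t_*]$ for every large $x$. Given $\epsilon>0$ and a large $m$, take $x=m/t_\epsilon$ and apply \eqref{eq:positivity} with $t=t_*t_\epsilon/2$. This gives $|\varpi_m-\varpi|\le\epsilon$. So $\varpi_m\to\varpi$, and \eqref{eq:ratio} holds along all integers.
\end{proof}

\section{Proofs in the circle regime}

\begin{proof}[Proof of Theorem~\ref{te:circle}]
By \eqref{eq:sigma}, $\sigma^2-\sum k_i^2$ lies between $7N/8$ and $2N$. So the stated condition says that $k_1/c_n$ and $\sigma/c_n$ tend to $1$ in probability. For $\theta_1=1$ we have $\sL(X^\theta,0)=\mathbb S$. The condition is therefore sufficient by Theorem~\ref{te:profile} and necessary by Lemma~\ref{le:identify}.

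Let $\iota_k\sim(k!)^\gamma$. It suffices to show that $\P(k_1\le(1-\epsilon)n)\to0$ for $0<\epsilon<1/2$. Fix $b$ and $F$, and put $m=b+F\le N$. By Lemma~\ref{le:bij} there are at most $\binom{N+b}b\binom{N+F}F\binom NF\le(2en/m)^{3m}$ such maps. We have $\iota_{k+2}=O(k^{2\gamma}(k!)^\gamma)$ and $\prod_{i\le F}k_i\le(en/m)^m$. Comparing with the weight $\iota_n$ of the $n$-gon, any set of maps with these values of $b$ and $F$ has probability at most
\[
(cn/m)^{cm}\max\Big(\frac{\prod_ik_i!}{n!}\Big)^\gamma.
\]
Here $c$ is a constant and the maximum runs over the set.

If $k_1\le(1-\epsilon)n$, log-convexity of the factorial gives $\prod k_i!\le\lceil(1-\epsilon)n\rceil!\,\lceil\epsilon n\rceil!\le e^{-c'n}n!$ for some $c'>0$ and all large $n$. So the bound is exponentially small for $m\le\epsilon'n$, if $\epsilon'$ is small enough. For $m>\epsilon'n$ we use $\prod k_i!\le(n-m)!\le n!/m!$, which makes the bound superexponentially small. Summing over the at most $n^2$ pairs $(b,F)$ completes the proof.
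\end{proof}

\end{document}
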